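\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bias}{\mathrm{Bias}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Kc}{\mathcal K}

\title{Distributed Least Squares Needs Quadratic Space\\ or Exponentially Many Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averaging many nearly unbiased estimates is a standard way to solve an $n\times d$ least squares problem on machines with little memory. Garg, Tan and Derezi\'nski gave a fast estimator of this kind that uses $O(d^2\log(nd))$ bits per machine. We show that bias reduction cannot go below quadratic space. Any estimator computed with $p$ passes and $S$ bits, where $pS\le cd^2$, has either large bias or variance $2^{\Omega(d)}$, already for inputs with $O(\log d)$-bit entries and condition number $d$. Distributed averaging therefore needs quadratic space or exponentially many machines. We also determine the trade-off below this threshold. For condition number $\kappa$ and accuracy $\epsilon$, over a wide range of parameters, the optimal number of machines is $\epsilon^{-\Theta(1)}(d^2/S)^{\Theta(\kappa\log(1/\epsilon)/p)}$. Our main tool is a high-moment inequality for linear combinations of the $r\times r$ minors of a random unitary matrix, which gains roughly a factor of $r!$ over hypercontractivity.
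\end{abstract}

\section{Introduction}

Sketching replaces a large least squares problem by a small random one \cite{woodruff}. Given $A\in\R^{n\times d}$ and $b\in\R^n$, we wish to approximate the minimizer $x^*$ of $L(x)=\|Ax-b\|^2$ while reading the rows as a stream and storing little. A single sketch must grow as the target accuracy $\epsilon$ shrinks: in turnstile streams, a $(1+\epsilon)$-approximation takes $\Omega(\epsilon^{-1}d^2\log(nd))$ bits \cite{cw}.

Distributed averaging avoids this growth. Each of $q$ machines computes an estimate $\tilde x_i$ from the stream, and a server returns $\hat x=\frac1q\sum_i\tilde x_i$. Averaging divides the variance by $q$, so a machine only has to keep its \emph{bias} small. Garg, Tan and Derezi\'nski \cite{gtd} used this to obtain a fast two-pass algorithm with $O(1/\epsilon)$ machines and $O(d^2\log(nd))$ bits per machine. They describe this amount of space as optimal.

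However, known lower bounds do not rule out much smaller space in this model. They concern algorithms that output an accurate solution, so they constrain only the \emph{total} space $qS$, and they are void once there are $d$ machines. An unbiased estimator may be very inaccurate, and for many tasks it is far cheaper than an accurate one. For example, one random column of $A^\top A$ gives an unbiased estimate of the whole matrix, in nearly linear space and with polynomial variance. Since more machines already removed the factor $1/\epsilon$, one may hope that $\mathrm{poly}(d)$ machines can also remove a factor of $d$. This would give a solver with the memory of a first-order method and the pass count of a sketching method.

Our main result shows that this is impossible, by an exponential margin. It places no restriction on the running time or on the form of the estimator.

\begin{theorem}\label{t:main}
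There is a constant $c>0$ such that for every large $d$ there is a family of $(d+1)\times d$ least squares problems, with $O(\log d)$-bit entries and condition number at most $d$, with the following property. Let $\tilde x$ be any randomized estimator computed with $p$ passes and $S$ bits, where $pS\le cd^2$. If on every problem in the family
\[
\textnormal{(Bias)}\qquad \|A\,\E[\tilde x]-b\|^2\le 2\,\|Ax^*-b\|^2,
\]
then on some problem in the family
\[
\textnormal{(Variance)}\qquad \E\|A\tilde x-b\|^2\ge 2^{cd}\,\|Ax^*-b\|^2 .
\]
Moreover, if the average of $q$ independent copies of $\tilde x$ satisfies $\E L(\hat x)\le 2L(x^*)$ on the whole family, then $q\ge 2^{cd}$.
\end{theorem}

\begin{remark}
Both thresholds are optimal up to logarithmic factors. With $O(d^2\log d)$ bits, one machine can store $A^\top A$ and $A^\top b$. With one pass and $O(d\log^2 d)$ bits, $2^{O(d\log^2d)}$ machines suffice on this family (Appendix~\ref{a:upper}).
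\end{remark}

In particular, the space used in \cite{gtd} is optimal up to its logarithmic factor for any constant number of passes. We show that this is also true of their one-pass estimator, which is given a preconditioner for free (Remark~\ref{r:precond}).

For better conditioned problems, averaging can work in subquadratic space, and our second result determines its price. Let $\kappa$ bound the condition number of $A$, and let $\epsilon\le\kappa^{-8}$ be the allowed excess loss when $\|b\|\le1$. Let $w$ be the word size, and put
\[
t=\kappa\ln(1/\epsilon).
\]
This is the order of the number of passes that Chebyshev iteration makes on one machine. Let $q^*$ be the least number of machines with which averaging achieves excess loss $\epsilon$, using $p$ passes and $S$ bits each. Section~\ref{s:prelim} gives the precise model.

\begin{theorem}\label{t:tradeoff}
There is a constant $K$ such that if $Kp\le t$ and $Kdtw\le S\le d^2/(tw)^K$, then
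\[
\epsilon^{-1/4}\Big(\frac{d^2}{S}\Big)^{t/(Kp)}\ \le\ q^*\ \le\ \epsilon^{-1}\Big(\frac{d^2}{S}\Big)^{Kt/p}.
\]
\end{theorem}

So in subquadratic space, saving a factor $t/p$ in passes costs a number of machines that is exponential in that factor. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{r||c|c|l}
Reference & Passes & Space per machine & Number of machines\\ \hline\hline
\cite{gtd} & 2 & $O(d^2\log(nd))$ & $O(1/\epsilon)$ suffice\\
From \cite{as,dks} & 1 & $S$ & $\Omega(d^2/S)$ needed\\ \hline
\textbf{Theorem \ref{t:main}} & $p$ & $cd^2/p$ & $2^{\Omega(d)}$ needed\\
\textbf{Theorem \ref{t:tradeoff}} & $p$ & $S$ & $\epsilon^{-\Theta(1)}(d^2/S)^{\Theta(t/p)}$, tight\\
\textbf{Theorem \ref{t:tech}}, $\kappa=16$ & 1 & $S$ & $(cd^2/S)^{\Omega(\log(1/\epsilon))}$ needed
\end{tabular}
\caption{Distributed averaging for least squares. The assumptions for the last three rows are in the respective theorems.}\label{tab}
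\end{table}

\paragraph{Our Techniques.}
We construct a test vector $F$, depending on the input, that is well correlated with $x^*$ but has exponentially small correlation with anything computable in small space. A nearly unbiased estimator inherits the correlation of $x^*$ with $F$, so its magnitude must be exponentially large.

For Theorem~\ref{t:main}, the solution is a power series in $W=M_1M_2$, where two random unitary matrices occupy the two halves of the stream. We take $F$ to be a derivative of a coefficient of the characteristic polynomial of $W$. Its entries are linear combinations of $r\times r$ minors, with $r$ proportional to $d$. We then show that such minors keep an exponentially small mean on any event of probability $2^{-cd^2}$. Hypercontractivity for general polynomials of degree $r$ is too weak for this by about a factor of $r!$. We recover that factor from antisymmetry (Lemma~\ref{l:moment}).

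For Theorem~\ref{t:tradeoff}, the solution contains a long product of independent rotations. We show that after $p$ passes, the conditional mean of every stretch of $4p+2$ rotations has small \emph{operator} norm. These losses then multiply along the chain.

\section{Related Work}

\paragraph{Low-bias estimators for least squares.}
The bias of standard sketches was studied in \cite{wgm}. Exactly unbiased estimators come from Gaussian sketches and from volume sampling \cite{dw}. Bias can also be reduced through determinantal weights \cite{dm}, leverage score sparsification \cite{dldm,gtd}, or rescaled sampling \cite{ngdl}. All of these methods store at least $d^2$ numbers on dense full-rank inputs. Our upper bound is a blocked and accelerated form of the Monte Carlo method of von Neumann and Ulam \cite{fl}.

\paragraph{Space and communication lower bounds.}
The closest results are the quadratic one-pass and one-round bounds for regression in \cite{cw,as,dks}. Interactive bounds are known for exact and high-precision regression \cite{vww,ghadiri}, and for singularity and rank over finite fields \cite{sw,ss}. Memory--sample trade-offs began with parity learning \cite{raz} and were extended to regression in \cite{ssv,openai}. The optimal number of matrix-vector products for linear systems was determined in \cite{dem}. To our knowledge, no earlier result limits averaging for least squares when the total space of the machines is unrestricted.

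\paragraph{Correlation bounds.}
Testing against a hard function is the generalized discrepancy method \cite{sherstov}. Moment inequalities were used for communication bounds in \cite{gkkrw,kr} and developed on compact groups in \cite{eklm}. The contraction bound behind Lemma~\ref{l:moment} is a form of Yang's bound for fermion pairs \cite{yang}. The proof of Theorem~\ref{t:tradeoff} adapts pointer chasing \cite{nw}, density restoration \cite{gpw}, and the direct product argument for separate budgets \cite{shaltiel}. Its multiplicative decay is similar in spirit to the streaming XOR lemma of \cite{an}.

\section{Preliminaries}\label{s:prelim}

\paragraph{Notations.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor, and $\|X\|_{L^2}=(\E\|X\|^2)^{1/2}$. The orthogonal projection onto a subspace $V$ is $P_V$. We identify $\C^k$ with $\R^{2k}$ and use $\langle x,y\rangle=x^*y$. For a $k\times k$ matrix $M$, let $\Lambda^r(M)$ be the restriction of $M^{\otimes r}$ to the space $\Lambda^r$ of antisymmetric tensors. This is the matrix of $r\times r$ minors of $M$, and $\Lambda^r(MM')=\Lambda^r(M)\Lambda^r(M')$. Put $\chi_r(M)=\tr\Lambda^r(M)$, so that $\det(I+zM)=\sum_r\chi_r(M)z^r$.

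\paragraph{Computational model.}
We use the parallel-pass model of \cite{gtd}. A \emph{$(p,S)$-estimator} makes $p$ passes over the rows of $(A,b)$ in their given order and keeps at most $S$ bits between rows. Its output $\tilde x\in\R^d$ is a function of its final state and its random bits. In the lower bounds, computation, random bits and the position in the stream are free. With $\bar x=\E\tilde x$, define
\[
\Bias=\|A(\bar x-x^*)\|^2,\qquad \Var=\E\|A(\tilde x-\bar x)\|^2 .
\]
The average $\hat x$ of $q$ independent copies satisfies
\begin{equation}\label{e:bv}
\E L(\hat x)-L(x^*)=\Bias+\Var/q .
\end{equation}

Fix integers $n>d$ and $\kappa\ge16$, and $0<\epsilon\le\kappa^{-8}$. Put $t=\kappa\ln(1/\epsilon)$ and $w=\lceil\log_2(nd\kappa^2/\epsilon)\rceil$. A problem is \emph{admissible} if its entries are multiples of $2^{-w}$, the singular values of $A$ lie in $[1/\kappa,1]$, and $\|b\|\le1$. Then $q^*$ is the least $q$ for which some $(p,S)$-estimator makes \eqref{e:bv} at most $\epsilon$ on all admissible problems.

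\paragraph{Definitions and useful lemmas.}
All our hard problems have the following form. Put $\rho=1-8/\kappa$, and note that $\rho\ge e^{-16/\kappa}$.

\begin{definition}\label{d:hard}
Let $U$ be a real $d\times d$ matrix with $\|U\|\le1$. The \emph{problem generated by $U$} has the matrix $(I-\rho U)/4$, rounded entrywise to multiples of $2^{-w}$, and the right-hand side $e_1/4$. We append the equation $0=\eta$, where $\eta$ is the power of two with $\epsilon/4<\eta^2\le\epsilon$, and then $n-d-1$ zero rows. We write $x^\circ=(I-\rho U)^{-1}e_1$.
\end{definition}

Before rounding, the singular values lie in $[2/\kappa,1/2]$, and rounding changes the matrix by at most $\epsilon/\kappa^2$ in norm. So the problem is admissible, and
\[
L(x^*)=\eta^2,\qquad \|x^\circ\|\le\kappa/8,\qquad \|x^*-x^\circ\|\le\kappa\cdot(\epsilon/\kappa^2)\cdot\|x^\circ\|\le\epsilon .
\]

We will build $U$ from independent random matrices. The stream will consist of consecutive groups of rows, each group depending on only one of these matrices. The \emph{transcript} $\Pi$ of a deterministic algorithm lists its memory states at the ends of the groups, over all passes. The inputs with a given transcript form a product set, so the matrices remain independent given $\Pi$.

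\begin{lemma}[From correlation to variance]\label{l:test}
Let $U$ be random, let $J$ be a set of coordinates, and let $F=F(U)$ be a vector indexed by $J$. Suppose that $\|\E[F\mid\Pi]\|_{L^2}\le\delta$ for every deterministic algorithm with $p$ passes and $S$ bits. If a $(p,S)$-estimator has $\Bias\le\epsilon$ and $\Var\le q\epsilon$ on all problems generated by $U$, then
\begin{equation}\label{e:test}
|\E\langle F,x^\circ_J\rangle|-2\kappa\sqrt\epsilon\,\|F\|_{L^2}\ \le\ \delta\big(\|x^\circ_J\|_{L^2}+2\kappa\sqrt\epsilon+\kappa\sqrt{q\epsilon}\big).
\end{equation}
\end{lemma}
\begin{proof}
For each $U$ we have $\|\bar x-x^\circ\|\le\kappa\sqrt\epsilon+\epsilon\le2\kappa\sqrt\epsilon$ and $\E\|\tilde x-\bar x\|^2\le\kappa^2q\epsilon$. So the left side is at most $|\E\langle F,\tilde x_J\rangle|$, and the right side is at least $\delta\|\tilde x_J\|_{L^2}$. Once the random bits are fixed, $\tilde x$ is a function of $\Pi$, so we may replace $F$ by $\E[F\mid\Pi]$. Cauchy--Schwarz gives $|\E\langle F,\tilde x_J\rangle|\le\delta\|\tilde x_J\|_{L^2}$.
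\end{proof}

We also use the following classical facts; see \cite{meckes,vershynin} and \cite[I.3, Example 11]{macdonald}.

\begin{lemma}\label{l:facts}
Let $W$ be Haar distributed on the unitary group $U(k)$, and let $1\le r\le k$.
\begin{enumerate}
\item[(i)] The representation $\Lambda^r$ is irreducible, and $\E|\tr(\Lambda^r(W)X)|^2=\|X\|_F^2/\binom kr$ for every $X$.
\item[(ii)] The hook expansion of power sums and orthogonality of characters give $\E[\overline{\chi_r(W)}\,\tr W^r]=(-1)^{r-1}$.
\item[(iii)] Let $G$ be a $k\times k$ matrix of independent complex Gaussians of variance one, with polar decomposition $G=MP$. Then $M$ is Haar and independent of $P$, and the law of $P$ is invariant under unitary conjugation. Also, $|\det G|^2$ is a product of independent Gamma variables of shapes $1,\dots,k$.
\item[(iv)] There is a constant $c_1\in(0,1)$ with the following property. If $z$ is uniform on the unit sphere of a subspace of $\R^k$ of dimension at least $k/2$, and $\dim V\le c_1\beta^2k$, then $\Pr(\|P_Vz\|>\beta/2)\le e^{-c_1\beta^2k}$.
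\item[(v)] The unit sphere of $\R^j$ has a $\frac12$-net with at most $5^j$ points.
\end{enumerate}
\end{lemma}

\section{Least squares bias analysis in subquadratic space}

We begin with the technical result behind Theorem~\ref{t:main}.

\begin{theorem}[Variance of low-bias estimators]\label{t:tech}
There is a constant $c_0\in(0,\frac12]$ and a family of admissible problems with $\epsilon/4<L(x^*)\le\epsilon$ for which the following holds. Suppose a $(p,S)$-estimator has $\Bias\le\epsilon$ and $\Var\le q\epsilon$ on this family, with $q\ge1$. Then for every integer $1\le r\le\min\{t/256,\,d/8\}$,
\[
\textnormal{(a)}\quad q\ge\frac1{\kappa^2}\Big(\frac{c_0\,rd}{r^2+pS}\Big)^{2r},
\qquad\qquad
\textnormal{(b)}\quad q\ge\frac1{\kappa^2}\Big(\frac{c_0\,d^2}{r^2+S}\Big)^{r}\quad\text{if }p=1.
\]
\end{theorem}

\begin{remark}\label{r:precond}
Take $\kappa=16$ and $\epsilon=d^{-8}$ in (b), so that $r=\Theta(\log d)$ is allowed. The identity matrix is then already a good preconditioner. Still, a one-pass estimator with the bias guarantee of Theorem~\ref{t:main} and $\E L(\tilde x)\le\mathrm{poly}(d)\,L(x^*)$ needs $\Omega(d^2)$ bits.
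\end{remark}

The proof rests on the following inequality, which is proved in Appendix~\ref{a:moment}.

\begin{lemma}[Moments of minors]\label{l:moment}
Let $M$ be Haar on $U(k)$, and let $1\le r\le k$ and $m\ge1$ be integers. For every operator $\Theta$ on $\Lambda^r$,
\[
\Big(\E\big|\tr\big(\Theta\,\Lambda^r(M)\big)\big|^{2m}\Big)^{1/m}\le\Big(\frac{e^3(r+m)}{k}\Big)^r\|\Theta\|_F^2 .
\]
\end{lemma}

For an event $\mathcal A$ of positive probability, put $\widehat M=\E[\Lambda^r(M)\mid\mathcal A]$. Taking $\Theta=\widehat M^*/\|\widehat M\|_F$ and applying H\"older's inequality gives
\begin{equation}\label{e:level}
\|\widehat M\|_F^2\le\Pr(\mathcal A)^{-1/m}\Big(\frac{e^3(r+m)}{k}\Big)^r .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:tech}]
Let $k=\lfloor d/4\rfloor$, so that $k\ge d/8\ge r$ and $r-1\le k/2$. Let $M_1,M_2$ be independent and Haar on $U(k)$. Take $U$ to be the real form of
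$\left(\begin{smallmatrix}0&M_1\\ M_2&0\end{smallmatrix}\right)$, padded with zeros. The first $2k$ rows of the stream depend only on $M_1$, and the others only on $M_2$. Let $J$ be the first block of coordinates. The matrix $W=M_1M_2$ is Haar, and
\[
x^\circ_J=\sum_{s\ge0}\rho^{2s}W^se_1 .
\]

\emph{Step 1: the test vector.} Let $X_i=\frac{d}{dz}\Lambda^r(I+ze_1e_i^*)\big|_{z=0}$, and define $F\in\C^k$ by
\[
F_i=\tr\big(\Lambda^r(W)X_i\big).
\]
The space $\Lambda^r$ has an orthonormal basis indexed by the $r$-subsets of $\{1,\dots,k\}$. In this basis, $X_i$ replaces $i$ by $1$, up to sign, and it annihilates every subset that omits $i$. It is a signed partial permutation, so
\begin{equation}\label{e:X}
\sum_iX_i^*X_i\preceq rI .
\end{equation}
By Lemma~\ref{l:facts}(i), it follows that $\E\|F\|^2\le r$.

\emph{Step 2: correlation with the solution.} For small $\zeta$,
\[
\det\big(I+\zeta W(I+ze_1e_i^*)\big)=\det(I+\zeta W)\,\big(1+z\,e_i^*(I+\zeta W)^{-1}\zeta We_1\big).
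\]
Comparing the coefficients of $z\zeta^r$ gives
\[
F=\sum_{s=1}^r(-1)^{s-1}\chi_{r-s}(W)\,W^se_1 .
\]
This vector is homogeneous of degree $r$ in $W$, and the law of $W$ is invariant under multiplication by a phase. Hence $\E\langle F,W^se_1\rangle=0$ for $s\ne r$. For $1\le l<r$, conjugation invariance and Lemma~\ref{l:facts}(ii) give $\E[\overline{\chi_l(W)}\,e_1^*W^le_1]=(-1)^{l-1}/k$. Therefore
\[
\E\langle F,W^re_1\rangle=(-1)^{r-1}+\sum_{l=1}^{r-1}(-1)^{r-l-1}\frac{(-1)^{l-1}}k=(-1)^{r-1}\Big(1-\frac{r-1}k\Big),
\]
and so $|\E\langle F,x_J^\circ\rangle|\ge\rho^{2r}/2$.

\emph{Step 3: correlation with a transcript.} The transcript has $B=2pS$ bits. Fix a value of it, with product set $\mathcal A_1\times\mathcal A_2$ of probability $\pi>0$, and put $\widehat M_a=\E[\Lambda^r(M_a)\mid\mathcal A_a]$. By conditional independence, $\E[F_i\mid\Pi]=\tr(\widehat M_2X_i\widehat M_1)$. Cauchy--Schwarz, \eqref{e:X} and \eqref{e:level} give
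\[
\|\E[F\mid\Pi]\|^2\le\|\widehat M_2\|_F^2\sum_i\|X_i\widehat M_1\|_F^2\le r\,\pi^{-1/m}\Big(\frac{e^3(r+m)}k\Big)^{2r}.
\]
By Jensen's inequality, $\E\pi^{-1/m}\le(\E\pi^{-1})^{1/m}\le2^{B/m}$. Choose $m=\lceil B/r\rceil$. Then $r2^{B/m}\le4^r$ and $r+m\le2(r^2+B)/r$, so Lemma~\ref{l:test} applies with
\begin{equation}\label{e:da}
\delta^2=\Big(\frac{81(r^2+2pS)}{rk}\Big)^{2r}.
\end{equation}

If $p=1$, condition instead on the state after the first group of rows and on all of $M_2$. This can only increase the $L^2$ norm of the conditional mean. The $i$th entry of that mean is $\tr(\Lambda^r(M_2)X_i\widehat M_1)$, where $M_2$ is Haar and independent of $\widehat M_1$. By Lemma~\ref{l:facts}(i) and \eqref{e:X}, its squared $L^2$ norm is at most $r\,\E\|\widehat M_1\|_F^2/\binom kr$. Use \eqref{e:level} with $m=\lceil S/r\rceil$, and $\binom kr\ge(k/r)^r$. Then we may take
\begin{equation}\label{e:db}
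\delta^2=\Big(\frac{161(r^2+S)}{k^2}\Big)^{r}.
\end{equation}

\emph{Step 4: conclusion.} Since $r\le t/256$, we have $\rho^{2r}\ge\epsilon^{1/8}$. Since $\kappa\le\epsilon^{-1/8}$ and $\epsilon^{3/16}\sqrt{\ln(1/\epsilon)}\le1$, we also have
\[
2\kappa\sqrt{\epsilon r}\le\tfrac18\epsilon^{5/16}\sqrt{\ln(1/\epsilon)}\le\tfrac18\epsilon^{1/8}.
\]
So the left side of \eqref{e:test} is at least $\rho^{2r}/4\ge e^{-2r}/4$. The right side is at most $\delta\kappa\sqrt q$. Hence $q\ge e^{-4r}/(16\kappa^2\delta^2)$, and \eqref{e:da} and \eqref{e:db} give (a) and (b).
\end{proof}

\paragraph{Completing the proof of Theorem~\ref{t:main}.}
Take $n=d+1$, $\kappa=d$ and $\epsilon=d^{-8}$, so that $w=O(\log d)$. Let $r=\lfloor c_0d/4\rfloor$, which is allowed in Theorem~\ref{t:tech} for large $d$, and suppose $pS\le r^2$. The bias assumption gives $\Bias\le L(x^*)\le\epsilon$. If $\E L(\tilde x)\le qL(x^*)$ on the whole family, then $\Var\le q\epsilon$, and part (a) gives $q\ge d^{-2}4^r$. If the average of $q$ copies satisfies $\E L(\hat x)\le2L(x^*)$, then \eqref{e:bv} gives the same two inequalities, and hence the same bound on $q$. Both claims follow for a small enough $c$. \qed

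\medskip
Part (a) is informative only when $pS$ is smaller than about $td$. For larger space we must use the order in which information flows. Let $M_1,\dots,M_\ell$ be independent and Haar on the orthogonal group $O(k)$. Consider a stream with one group of rows for each $M_i$, in which all odd indices come before all even indices.

\begin{lemma}[Decay along a chain]\label{l:chain}
There is a constant $K_1$ such that if $\ell=h(4p+2)$ and $S\ge k$, then every deterministic algorithm with $p$ passes and $S$ bits satisfies
\[
\E\big\|\E[M_\ell\cdots M_1\mid\Pi]\big\|^2\le\theta^h,\qquad\text{where}\quad\theta=K_1\,p\,(pS/k^2)^{1/4}.
\]
\end{lemma}

The proof is in Appendix~\ref{a:chain}.

\paragraph{Completing the proof of Theorem~\ref{t:tradeoff}.}
The upper bound is proved in Appendix~\ref{a:upper}. For the lower bound, take $K\ge768$ and put
\[
h=\Big\lfloor\frac t{128(4p+2)}\Big\rfloor\ge\frac t{1536\,p},\qquad \ell=h(4p+2),\qquad k=\Big\lfloor\frac d{\ell+1}\Big\rfloor\ge\frac dt .
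\]
Number the blocks of $k$ coordinates by $0,\dots,\ell$. Let $U$ have $M_i$ in block $(i,i-1)$ and zeros elsewhere, and order the rows as in Lemma~\ref{l:chain}. Let $J$ be the last block and $F=M_\ell\cdots M_1e_1$. Then $\|F\|=1$ and $x_J^\circ=\rho^\ell F$.

We have $S\ge d\ge k$ and $p\le t$. For large enough $K$, the assumption on $S$ gives
\[
\theta\le K_1(t^7S/d^2)^{1/4}\le(S/d^2)^{1/8}\le1/16 .
\]
So Lemma~\ref{l:test} applies with $\delta^2=\theta^h$, and $\delta\le1/4$. Since $\ell\le t/128$, we have $\rho^\ell\ge\epsilon^{1/8}$, and therefore $\kappa\sqrt\epsilon\le\epsilon^{3/8}\le\rho^\ell\epsilon^{1/4}$. Dividing \eqref{e:test} by $\rho^\ell$ yields
\[
1-2\epsilon^{1/4}\le\delta\big(1+2\epsilon^{1/4}+\epsilon^{1/4}\sqrt{q^*}\big).
\]
As $\epsilon^{1/4}\le2^{-8}$, this implies $\delta\epsilon^{1/4}\sqrt{q^*}\ge1/2$. Thus $q^*\ge\frac14\epsilon^{-1/2}\theta^{-h}\ge\epsilon^{-1/4}(d^2/S)^{h/8}$. \qed

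\section{Conclusions and further applications}

We showed that quadratic space is a sharp threshold, up to a logarithmic factor, for solving least squares by averaging in a constant number of passes. Below it, the number of machines grows exponentially, at the rate given by Theorems~\ref{t:main} and~\ref{t:tradeoff}.

Some restriction on the server is necessary for such results. Otherwise $d$ machines could each send one column of $A^\top A$, which moves the quadratic space to the server. However, the proofs extend beyond averages of independent copies.

\paragraph{Coordinated machines.}
Machines that run different algorithms and share randomness do not help, as long as their outputs are not exponentially large. This includes all outputs written with $O(\log d)$ bits per coordinate in fixed point.

\begin{corollary}
In the setting of Theorem~\ref{t:main}, consider any number of $(p,S)$-estimators, possibly different and correlated, whose outputs have norm at most $2^{cd/3}$. For large $d$, their average violates $\E L(\hat x)\le2L(x^*)$ on some problem in the family.
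\end{corollary}
\begin{proof}
Suppose not. Running one of the machines, chosen uniformly at random, gives a $(p,S)$-estimator with mean $\E\hat x$. It satisfies the bias condition by Jensen's inequality. Its loss is at most $(2^{cd/3}+1)^2$, while $L(x^*)\ge d^{-8}/4$. This contradicts Theorem~\ref{t:main}.
\end{proof}

\paragraph{Weighted averages.}
In determinantal averaging \cite{dm}, each machine also reports a weight $\omega\ge0$. The weighted average then converges to $\bar x_\omega=\E[\omega\tilde x]/\E\omega$. Such a scheme can work in small space only if the weighted outputs are huge.

\begin{corollary}
Under the assumptions of Theorem~\ref{t:tradeoff}, suppose that $\E\omega\ge1$ and $L(\bar x_\omega)-L(x^*)\le\epsilon$ on every admissible problem. Then on some admissible problem, $\E\|\omega\tilde x\|^2\ge\frac14\epsilon^{1/4}(d^2/S)^{t/(Kp)}$.
\end{corollary}
\begin{proof}
In the chain problem, for every $U$ we have
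\[
\langle F,\E[\omega\tilde x_J\mid U]\rangle\ge\E[\omega\mid U]\,(\rho^\ell-2\kappa\sqrt\epsilon)\ge\rho^\ell/2 .
\]
As in Lemma~\ref{l:test}, the expectation of the left side is at most $\theta^{h/2}\|\omega\tilde x\|_{L^2}$.
\end{proof}

\paragraph{Open questions.}
We do not know whether the factor $\log(nd)$ in the space bound of \cite{gtd} is necessary. Our lower bounds concern guarantees in expectation, and we have not treated averages that are accurate only with constant probability. It would also be interesting to handle weights whose scale varies exponentially from one input to another.

\appendix

\section{Higher moments of minors: Proof of Lemma~\ref{l:moment}}\label{a:moment}

We first prove a bound for independent Gaussian matrices, and then transfer it to one unitary matrix.

\paragraph{One contraction.}
Let $T=(T_{i_1\dots i_s;\,j_1\dots j_s})$ be a tensor that is antisymmetric in $j_1,\dots,j_s$. For a $k\times k$ matrix $Y$, define
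\[
T[Y]_{i_2\dots i_s;\,j_2\dots j_s}=\sum_{i,j}T_{i\,i_2\dots i_s;\,j\,j_2\dots j_s}\,Y_{ij}.
\]
This tensor is again antisymmetric in its remaining $j$ indices. We claim that
\begin{equation}\label{e:pauli}
\|T[Y]\|_F\le s^{-1/2}\,\|T\|_F\|Y\|_F .
\end{equation}

First consider an antisymmetric tensor $\psi$ of order $s$, contracted in its first index with a unit vector. After a unitary change of basis, that vector is $e_1$. The nonzero entries of $\psi$ have distinct indices. So the $s$ sets of nonzero entries that have the index $1$ in a given position are disjoint, and by antisymmetry they have equal mass. The contraction therefore has norm at most $s^{-1/2}\|\psi\|_F$.

Now let $T_i$ be the slice of $T$ with $i_1=i$, and let $Y_i$ be the $i$th row of $Y$. The bound just proved and the triangle inequality give $\|T[Y]\|_F\le s^{-1/2}\sum_i\|T_i\|_F\|Y_i\|$. Cauchy--Schwarz then gives \eqref{e:pauli}.

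\paragraph{Independent Gaussian matrices.}
Suppose $\|T\|_F=1$. The linear map $Y\mapsto T[Y]$ has Frobenius norm $1$, and by \eqref{e:pauli} it has operator norm at most $s^{-1/2}$. So if $G$ is a standard complex Gaussian matrix, then $\|T[G]\|_F^2$ has the law of $\sum_a\lambda_a\xi_a$. Here the $\xi_a$ are independent standard exponentials, $0\le\lambda_a\le1/s$, and $\sum_a\lambda_a=1$.

The $m$th moment of this sum is convex in $\lambda$. It is therefore largest at a vertex of this polytope, where $s$ of the weights equal $1/s$. At a vertex, the sum is a Gamma variable of shape $s$ divided by $s$. Hence
\[
\E\|T[G]\|_F^{2m}\le\frac{s(s+1)\cdots(s+m-1)}{s^m}\le\Big(1+\frac ms\Big)^m .
\]
Apply this successively for $s=r,r-1,\dots,1$, with independent Gaussian matrices $G_1,\dots,G_r$. For a tensor $T$ with $s=r$ we obtain
\begin{equation}\label{e:gauss}
\Big(\E\big|T[G_1]\cdots[G_r]\big|^{2m}\Big)^{1/m}\le\|T\|_F^2\prod_{s=1}^r\Big(1+\frac ms\Big)=\binom{r+m}r\|T\|_F^2 .
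\end{equation}

\paragraph{Transfer to the unitary group.}
Extend $\Theta$ by zero to $(\C^k)^{\otimes r}$, and let $T$ be its transpose, viewed as a tensor. Then $T$ is antisymmetric in its $j$ indices, $\|T\|_F=\|\Theta\|_F$, and $T[Y]\cdots[Y]=\tr(\Theta\Lambda^r(Y))$ for every $Y$.

Let $G=r^{-1/2}\sum_aG_a$, which is again a standard Gaussian matrix. The residuals $G_a-r^{-1/2}G$ are independent of $G$, and their joint law is invariant under multiplication by a common phase. Expanding by multilinearity, every term that contains a residual has conditional mean zero. Thus
\[
\E\big[\,T[G_1]\cdots[G_r]\mid G\,\big]=r^{-r/2}\tr(\Theta\Lambda^r(G)).
\]
Write $G=MP$ as in Lemma~\ref{l:facts}(iii). By Schur's lemma, $\E\Lambda^r(P)=\alpha I$, where $\alpha=\E\chi_r(P)/\binom kr$. Therefore
\begin{equation}\label{e:transfer}
\tr(\Theta\Lambda^r(M))=\frac{r^{r/2}}\alpha\,\E\big[\,T[G_1]\cdots[G_r]\mid M\,\big].
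\end{equation}

It remains to bound $\alpha$ from below. The AM--GM inequality gives $\chi_r(P)/\binom kr\ge|\det G|^{r/k}$. A Gamma variable of shape $i$ has mean logarithm at least $\ln i-1$, so
\[
\E\ln|\det G|^2\ge\ln k!-k\ge k\ln k-2k .
\]
By Jensen's inequality, $\alpha^2\ge(k/e^2)^r$. Finally, apply the conditional Jensen inequality to \eqref{e:transfer}, and use \eqref{e:gauss} together with $\binom{r+m}r\le(e(r+m)/r)^r$. This proves the lemma. \qed

\section{Decay along a chain: Proof of Lemma~\ref{l:chain}}\label{a:chain}

View the algorithm as a protocol in which player $a$ holds $M_a$ and sends one $S$-bit message per pass. We allow each message to depend on all earlier ones. There are $2p$ \emph{phases}. The odd players speak in the odd phases, and the even players in the even phases.

We first prove the lemma for $h=1$, for all such protocols. Put
\[
\beta=K_0(pS/k^2)^{1/4},\qquad j=\lfloor c_1\beta^2k/8\rfloor,\qquad R=\lceil j/\beta^2\rceil,
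\]
where $c_1$ is from Lemma~\ref{l:facts}(iv) and $K_0$ is a large constant. We will show the bound with $\theta=18p\beta$, so we may assume $\beta\le1$. Since $S\ge k$, we have $\beta^4k\ge K_0^4$. Writing $E=c_1\beta^2k$, for large enough $K_0$ we therefore have
\begin{equation}\label{e:par}
1\le j\le k/2,\qquad 5^j\le e^{E/4},\qquad pS+R\le Ej/4,\qquad e^{-E/2}\le\beta .
\end{equation}

\paragraph{Step 1: extra announcements.}
For the analysis, we let the players reveal more information. Each player has a subspace $\Kc$, initially zero, on which its matrix $M$ has been revealed. Write $M^\perp=M(I-P_\Kc)$. Call the player \emph{dense} if for all subspaces $V,V'$ of dimension at most $j$,
\begin{equation}\label{e:dense}
\Pr\big(\|P_{V'}M^\perp P_V\|>\beta\ \big|\ \text{everything announced so far}\big)\le\beta .
\end{equation}
Initially every player is dense. Indeed, by a union bound over a $\frac12$-net of the unit sphere of $V$, the probability is at most $5^je^{-E}\le\beta$.

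After each of its messages, and for as long as it is not dense, a player performs the following \emph{test}.
\begin{enumerate}
\item It takes the first pair $(V,V')$ violating \eqref{e:dense} in a fixed countable dense list of pairs. Such a pair exists by Fatou's lemma, because the event is open in $(V,V')$.
\item It announces whether the event in \eqref{e:dense} holds. If it does, the test \emph{succeeds}.
\item On success, it announces a point $u$ with $\|P_{V'}Mu\|>\beta/2$, taken from a fixed $\frac12$-net of the unit sphere of $(I-P_\Kc)V$. It also announces $Mu$, and adds $u$ to $\Kc$.
\end{enumerate}
After $j$ successes in total, the player \emph{gives up} and performs no more tests.

Every announcement is a function of one matrix and of the earlier announcements. So the matrices stay conditionally independent, and the conditional law of a matrix changes only during its owner's turns. At the end of every phase, each player is either dense or has given up, and $\dim\Kc\le j$.

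\paragraph{Step 2: a player gives up with probability at most $2\beta$.}
Each test succeeds with conditional probability greater than $\beta$, and there are at most $j$ successes. So the expected number of tests is at most $j/\beta$. By Markov's inequality, the player performs more than $R$ tests with probability at most $\beta$.

Next we bound the probability of $j$ successes within the first $R$ tests. Fix the matrices of the other players. Define the \emph{advice} to be this player's $p$ messages, the outcomes of its first $R$ tests, and the indices of its $j$ net points. There are at most $2^{pS+R}5^{j^2}$ possible advice strings.

For a fixed advice string, each vector $u$ and its subspace $V'$ are determined by the earlier answers $Mu$, and $u$ is orthogonal to the earlier such vectors. Under Haar measure, the next answer is then uniform on the unit sphere orthogonal to the earlier answers. By Lemma~\ref{l:facts}(iv), all $j$ answers satisfy $\|P_{V'}Mu\|>\beta/2$ with probability at most $e^{-Ej}$. By \eqref{e:par}, the union bound over advice strings is at most $e^{-Ej/2}\le\beta$.

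\paragraph{Step 3: a phase extends the known chain by at most one step at each end.}
Let $\mathcal F_i$ be generated by all announcements up to the end of phase $i$. Put $a_0=2p+1$ and $N_i=M_{a_0+i}\cdots M_{a_0-i}$. We claim that for $0\le i\le2p$ and all $\mathcal F_i$-measurable subspaces $V,V'$ of dimension at most $j$,
\begin{equation}\label{e:ind}
\Pr\big(\|P_{V'}N_iP_V\|>(2i+1)\beta\big)\le(6i+1)\beta .
\end{equation}
For $i=0$ this is initial density.

For the induction step, write $N_{i+1}=M_+N_iM_-$, and let $V,V'$ be $\mathcal F_{i+1}$-measurable. The owners of $M_+$ and $M_-$ have indices of the same parity as $i$, so they are silent in phase $i+1$. Hence their subspaces $\Kc_\pm$, and the image $M_-\Kc_-$, are $\mathcal F_i$-measurable. Decompose
\[
P_{V'}N_{i+1}P_V=P_{V'}M_+N_iM_-^\perp P_V+P_{V'}M_+^\perp N_iM_-P_{\Kc_-}P_V+P_{V'}M_+P_{\Kc_+}N_iM_-P_{\Kc_-}P_V .
\]

For the first term, condition on $\mathcal F_{i+1}$ and on all matrices except $M_-$. This fixes the subspace $(M_+N_i)^\top V'$ and does not change the law of $M_-$ given $\mathcal F_{i+1}$. By \eqref{e:dense} and Step 2, this term has norm at most $\beta$, except with probability $3\beta$.

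The second term satisfies the same bound. Here we condition on all matrices except $M_+$, which fixes the subspace $N_iM_-\Kc_-$.

The third term has norm at most $\|P_{\Kc_+}N_iP_{M_-\Kc_-}\|$, which is controlled by the induction hypothesis. This proves \eqref{e:ind}.

Apply \eqref{e:ind} with $i=2p$, taking for $V,V'$ the lines spanned by the top singular vectors of $\E[N_{2p}\mid\mathcal F_{2p}]$. This gives
\[
\E\big\|\E[N_{2p}\mid\mathcal F_{2p}]\big\|\le(4p+1)\beta+(12p+1)\beta\le18p\beta .
\]
By Jensen's inequality, the same bound holds when we condition only on $\Pi$. Write $\overline M_a=\E[M_a\mid\Pi]$. These matrices are contractions, and $\E[N_{2p}\mid\Pi]=\overline M_{4p+1}\cdots\overline M_1$. Therefore
\begin{equation}\label{e:segment}
\E\big\|\overline M_{4p+2}\cdots\overline M_1\big\|^2\le18p\beta=\theta .
\end{equation}

\paragraph{Step 4: multiplying the losses.}
For general $h$, return to the original protocol, without extra announcements. Split the chain into $h$ segments of length $4p+2$. This length is even, so all segments have the same speaking schedule. Let $Z_g$ be the squared norm of the product of the $\overline M_a$ in segment $g$. By conditional independence,
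\[
\big\|\E[M_\ell\cdots M_1\mid\Pi]\big\|^2\le\prod_{g=1}^hZ_g .
\]

At any point of the protocol, each matrix is Haar distributed conditioned on a set determined by the messages so far. Let $\Phi_g$ be the supremum of the conditional expectation of $Z_g$, over all ways in which the players of segment $g$ could use their remaining turns. It depends only on the sets of that segment and on its remaining turns.

When a player in segment $g$ speaks, the other values $\Phi_{g'}$ are unchanged, and the expectation of $\Phi_g$ does not increase, by its definition as a supremum. So $\prod_g\Phi_g$ is a supermartingale. It starts at most at $\theta^h$ by \eqref{e:segment}, and it ends at $\prod_gZ_g$. This proves the lemma. \qed

\section{A matching estimator}\label{a:upper}

Consider an admissible problem. Put $H=A^\top A$, $g=A^\top b$, $\sigma=1-1/\kappa$, and
\[
Z=\frac{1+\sigma^2}{2\sigma}I-H,\qquad Q=\begin{pmatrix}2Z&-I\\ I&0\end{pmatrix}.
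\]
The spectrum of $Z$ lies in $[0,1]$. Let $C_s$ be the Chebyshev polynomials of the second kind, so that $\|C_s(Z)\|\le s+1$. Their generating function gives
\[
H^{-1}=2\sigma\sum_{s\ge0}\sigma^sC_s(Z).
\]
The top left block of $Q^s$ is $C_s(Z)$, and $\|Q^s\|\le2(s+1)$. If we truncate the series to its first $T=\lceil2t\rceil$ terms, the error has norm at most $2\sigma^T(T\kappa+\kappa^2)\le\epsilon$.

\paragraph{The estimator.}
Let $h=\lceil T/p\rceil$, and let $j\ge1$ be a parameter.
\begin{enumerate}
\item Draw $s$ uniformly from $\{0,\dots,T-1\}$, and write $s=s_1+\dots+s_h$ with $0\le s_i\le p$.
\item For each $i$, draw $j$ independent uniform coordinates $a$ of $\R^{2d}$, and let $D_i=\frac{2d}j\sum_ae_ae_a^\top$.
\item In parallel, compute $g$ and the sampled columns $Q^{s_i}e_a$. One pass applies $H$, and hence $Q$, to all stored vectors, so $p$ passes suffice.
\item Output the top half of $2T\sigma^{s+1}\,Q^{s_h}D_h\cdots Q^{s_1}D_1\binom g0$.
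\end{enumerate}

\paragraph{Analysis.}
The $D_i$ are independent, with $\E D_i=I$ and $\E D_i^2\preceq(1+2d/j)I$. Since $\|g\|\le1$, we get
\[
\Bias\le\epsilon^2,\qquad \Var\le\E\|\tilde x\|^2\le4T^2\big(4(p+1)^2(1+2d/j)\big)^h .
\]
All arithmetic is exact. The $hj$ stored columns have rational entries with $O(pw)$ bits, and the final product has entries with $O(tw)$ bits. So the space is $O(jdtw)$ bits, and we can take $j=\Theta(S/(dtw))$.

Under the assumptions of Theorem~\ref{t:tradeoff}, this gives $\Var\le(d^2/S)^{O(t/p)}$. By \eqref{e:bv}, any $q\ge2\Var/\epsilon$ suffices, which proves the upper bound. \qed

\paragraph{Nearly linear space.}
We can also sample single entries in place of columns. Draw $s$ as before, and draw independent uniform coordinates $a_0,\dots,a_s$ of $\R^{2d}$. Replace the product in step 4 by
\[
(2d)^{s+1}\,Q_{a_sa_{s-1}}\cdots Q_{a_1a_0}\,\tbinom g0_{a_0}\,e_{a_s}.
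\]
This has the same mean, and its norm is $d^{O(t)}$. It can be computed in one pass with $O((d+t)w)$ bits. For the parameters of Theorem~\ref{t:main}, this gives $O(d\log^2d)$ bits and $2^{O(d\log^2d)}$ machines.

\end{document}
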